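\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,array,hyperref}
\newcommand{\hw}{\widehat{\omega}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathcal{R}}

\title{Higgs mechanism for resonant algebras in the Chern-Simons description of quantum Hall states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chern-Simons model of topological insulators based on resonant algebras obtains the electromagnetic field from an ansatz that breaks the gauge symmetry by hand. We replace this ansatz with a Higgs mechanism. For the Soroka-Soroka algebra the resulting response is gauge invariant and Lorentz covariant, admits any non-zero filling factor and orbital spin, and has the Euler current coupling as its Wen-Zee term. The massive fields have positive energy, keep their gap in any static magnetic field, and are not excited by external fields, so the reduction is classically exact.

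We also determine the reach of the method. Apart from an ideal to which it does not couple, a ghost-free Higgs field can leave only $\mathfrak{u}(1)^n\oplus\mathfrak{su}(2)^r$ unbroken. Conversely, every quantum Hall Chern-Simons theory with a compact connected gauge group of this type is obtained, together with its spin vector and flux quantization. This covers all Abelian states with non-zero Hall conductance, and the Moore-Read and Read-Rezayi states.
\end{abstract}

\section{Introduction}

At long distances a quantum Hall fluid is described by Chern-Simons (CS) terms. Its response to the electromagnetic potential $A$ and to the $SO(2)$ spin connection $\hw$ contains
\begin{equation}\label{resp}
\frac{\nu}{4\pi}\int (A+\bar s\,\hw)\,d(A+\bar s\,\hw)\,,
\end{equation}
where $\nu$ is the filling factor, $\bar s$ is the mean orbital spin, and wedge products are understood. The mixed term is the Wen-Zee term \cite{WZ}. A gravitational CS term \cite{Gromov} and a torsional term complete the response. To describe the anyons one needs, in addition, dynamical CS gauge fields.

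Palumbo \cite{Palumbo} proposed to obtain such terms by gauging the Maxwell algebra, which adds generators $Z_a$, with gauge field $\hat A^a$, to the Lorentz generators $J_a$ and the translations $P_a$. Durka and Kowalski-Glikman \cite{DK} examined the resonant algebras \cite{IRS,Durka} with these generators. They found that a single CS action, that of the Soroka-Soroka algebra $\mathfrak{C}_4$ \cite{Soroka}, contains response terms of all the required types. They extract $A$ with the ansatz
\begin{equation}\label{ansatz}
\hat A^0=A\,,\qquad \hat A^1=\hat A^2=0\,,
\end{equation}
and obtain $\bar s=1$. They leave open whether a Higgs mechanism can replace \eqref{ansatz}, and what its massive fields would mean.

The question has physical consequences. With \eqref{ansatz}, the electric current is the two-form $\frac{\nu}{2\pi}(dA+d\omega^0+\omega^1\omega^2+e^1e^2/\ell^2)$. On the torsion-free background $e^0=dt$, $e^{1,2}=f(t)\,dx^{1,2}$, its exterior derivative is proportional to $\partial_t(\dot f^2+f^2/\ell^2)$. A generic dilation of the sample therefore violates charge conservation.

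Later work went in two directions. Salgado-Rebolledo and Palumbo described the Laughlin states, with general $\bar s$, by an extended Nappi-Witten algebra \cite{SP1}, and the Moore-Read state by a supersymmetric extension \cite{SP2}. These models are non-relativistic, and \cite{SP1} lists multi-component states as an open problem. On the relativistic side, Durka, Merino and Pe\~nafiel \cite{DMP} worked out the direct-sum structure and the gravitational solutions of the $\{J,P,Z\}$ algebras. Bhatia, Palumbo and Hegde \cite{BPH} compared the algebraic Wen-Zee term with the Euler current coupling of Golkar, Roberts and Son \cite{GRS}. They impose $\hat A^a=Au^a$, with $u$ a unit timelike vector, and do not identify the two theories.

In this paper we construct the Higgs mechanism and find which states it can describe. Section 2 classifies the gauge algebras that a ghost-free Higgs field can leave unbroken, for resonant algebras with any number of generators. Section 3 gives the model and proves that its reduction is exact and stable. Section 4 shows that $\mathfrak{C}_4$ yields \eqref{resp} in the Euler current form. It then obtains from larger resonant algebras the full gauge theories of Abelian and Read-Rezayi states. All statements concern the classical theory.

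Several tools are standard. The splitting of a connection by a Higgs direction is that of Duan, Ge and Cho \cite{Cho}. A Higgs field turns a CS field into a self-dual massive vector \cite{TPN,DY}. Non-compact CS groups coupled to Riemannian cosets are familiar from gauged supergravity \cite{NS}, and adding trivial sectors to a $K$-matrix is known as stable equivalence \cite{Cano}.

\section{Breaking the resonant algebras}

We use $\eta_{ab}=\mathrm{diag}(+,-,-)$ and $\epsilon_{012}=1$. A resonant algebra consists of Lorentz triplets $X^A_a$, one of which is $J_a$, with
\begin{equation}
[X^A_a,X^B_b]=f^{AB}{}_C\,\epsilon_{ab}{}^c\,X^C_c\,.
\end{equation}
The constants $f^{AB}{}_C$ define a product on a real vector space $\R$. Antisymmetry of the bracket makes it commutative, and the Jacobi identity for $X^A_0,X^B_0,X^C_1$ makes it associative. The triplet $J_a$ corresponds to the unit. Hence $\g=\mathfrak{so}(2,1)\otimes\R$. We allow any finite-dimensional $\R$ of this kind.

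Let a Higgs vacuum have the stabilizer $\mathfrak{s}\subset\g$. The Goldstone fields take values in $\g/\mathfrak{s}$, and their kinetic term is given by an $\mathfrak{s}$-invariant symmetric form $\beta$ on this space. We call the vacuum \emph{ghost-free} if $\beta$ is positive definite.

Let $\g_0$ be the largest ideal of $\g$ contained in $\mathfrak{s}$. It acts trivially on the whole orbit of vacua, so it is a spectator. Being Lorentz invariant, it consists of complete triplets: $\g_0=\mathfrak{so}(2,1)\otimes\R_0$, with $\R_0$ an ideal of $\R$. The remaining unbroken symmetry is $\h=\mathfrak{s}/\g_0$.

\medskip\noindent
\textbf{Result 1.} \emph{In a ghost-free vacuum no non-zero element of $\h$ acts nilpotently on $\g/\g_0$, and}
\begin{equation}\label{bound}
\h\cong\mathfrak{u}(1)^n\oplus\mathfrak{su}(2)^r\,,\qquad n+2r\le\dim(\R/\R_0)\,.
\end{equation}

To prove this, divide by $\g_0$, so that $\h=\mathfrak{s}$ contains no non-zero ideal of $\g$. We first recall why $\h$ acts faithfully on $\g/\h$. Let $\mathfrak{k}$ be the kernel of this action, and for $X\in\mathfrak{k}$ consider
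\[
\beta\big([[X,X_1],X_2],X_3\big)\,,\qquad X_1,X_2,X_3\in\g\,.
\]
This is antisymmetric in $X_2,X_3$, because $[X,X_1]\in\h$. It is symmetric in $X_1,X_2$, because $[X,[X_1,X_2]]\in\h$. A tensor with both symmetries vanishes. Thus $[X,X_1]\in\mathfrak{k}$, so $\mathfrak{k}$ is an ideal and must be zero.

It follows that $\h$ is an algebra of antisymmetric matrices, hence a compact Lie algebra. For $X\in\h$ the eigenvalues of $\mathrm{ad}\,X$ are imaginary on $\h$ and on $\g/\h$, and therefore on $\g$. A nilpotent antisymmetric matrix vanishes, so $\mathrm{ad}\,X$ is nilpotent only for $X=0$.

Let $\mathcal{N}$ be the ideal of nilpotent elements of $\R$. Then $\R/\mathcal{N}=\mathbb{R}^{n'}\oplus\mathbb{C}^{r'}$, with $n'+2r'\le\dim\R$. Consider the projection
\[
\g\longrightarrow\mathfrak{sl}(2,\mathbb{R})^{n'}\oplus\mathfrak{sl}(2,\mathbb{C})^{r'}\,.
\]
If the image of $X$ is nilpotent, then $(\mathrm{ad}\,X)^3$ is a $3\times3$ matrix with entries in $\mathcal{N}$, and $\mathrm{ad}\,X$ is nilpotent. In particular the projection is injective on $\h$.

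A simple ideal of $\h$ must then embed in one of the factors. The only possibility is $\mathfrak{su}(2)\subset\mathfrak{sl}(2,\mathbb{C})$. Two simple ideals cannot use the same factor, since the centralizer of a non-zero element of $\mathfrak{sl}(2,\mathbb{C})$ is Abelian. So $\h$ has the stated form, with $r\le r'$.

Finally, a maximal Abelian subalgebra of $\h$ projects into a real or complex line in each factor. There its adjoint eigenvalues are $0,\pm\mathrm{i}\theta$, with $\theta$ a real linear function. The common kernel of these $n'+r'$ functions consists of nilpotent elements, so it is zero. Hence $n+r\le n'+r'$, and adding $r\le r'$ gives \eqref{bound}.

\medskip
In the Maxwell algebra $Z_0$ is nilpotent. If it is unbroken it lies in $\g_0$, and then $Z_1$ and $Z_2$ are unbroken too. No ghost-free Higgs field can therefore single out $Z_0$ in that algebra, as \eqref{ansatz} would require.

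We next construct resonant algebras that attain the bound \eqref{bound}, for $r\le n$. Take disjoint groups $\mathsf{G}_0,\dots,\mathsf{G}_n$ with units $z_0,\dots,z_n$. Let $\mathsf{G}_n=\{z_n,p\}$ be $\mathbb{Z}_2$, let $r$ of the others be $\mathbb{Z}_3$, and let the rest be trivial. Define the product of elements from different groups to be the element whose group has the larger index. The union is an Abelian semigroup with unit $z_0$. It satisfies the resonance condition with $p$ as the only odd element, and $P_a=J_a\otimes p$.

The idempotents $z_0-z_1,\dots,z_{n-1}-z_n,z_n$ split the semigroup algebra into the group algebras $\mathbb{R}[\mathsf{G}_i]$. Since $\mathbb{R}[\mathbb{Z}_3]=\mathbb{R}\oplus\mathbb{C}$, we get $\R=\mathbb{R}[\mathbb{Z}_2]\oplus\mathbb{R}^n\oplus\mathbb{C}^r$ and the resonant algebra
\begin{equation}\label{alg}
\mathfrak{C}_{n,r}=\mathfrak{so}(2,2)\oplus\mathfrak{z}\,,\qquad
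\mathfrak{z}=\mathfrak{sl}(2,\mathbb{R})^n\oplus\mathfrak{sl}(2,\mathbb{C})^r\,.
\end{equation}
For $r=0$, with $Z^i_a=J_a\otimes z_i$, its commutators are
\begin{equation}
\begin{tabular}{c|ccc}
\framebox{$\mathfrak{C}_{n,0}$} & $J$ & $P$ & $Z^j$\\ \hline
$J$ & $J$ & $P$ & $Z^j$\\
$P$ & $P$ & $Z^n$ & $P$\\
$Z^i$ & $Z^i$ & $P$ & $Z^{\max(i,j)}$
\end{tabular}
\end{equation}
In particular $\mathfrak{C}_{1,0}=\mathfrak{C}_4$, for which \eqref{alg} is the known decomposition \cite{Soroka,DMP}, with $\mathfrak{z}$ spanned by $J_a-Z_a$.

\section{Gauging the algebras $\mathfrak{C}_{n,r}$}

Let $Y^i_a$ be $J_a$ times the unit of the $i$-th summand $\mathbb{R}$ or $\mathbb{C}$ of $\R$. We use the invariant metric
\begin{equation}
\langle J_a\otimes\rho,\,J_b\otimes\rho'\rangle=\eta_{ab}\,\varphi(\rho\rho')\,,
\end{equation}
where the linear form $\varphi$ has $\varphi(z_n)=\gamma$ and $\varphi(p)=0$, and equals $\kappa_i\,\mathrm{Re}$ on the $i$-th summand, with $\kappa_i\ne0$. The connection is
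\begin{equation}
\mathcal{A}=\omega^aJ_a+\frac1\ell\,e^aP_a+\hat A\,,\qquad \hat A\in\mathfrak{z}\,.
\end{equation}
Its projection on $\mathfrak{z}$ is $B=\omega^a\sum_iY^i_a+\hat A$. Since $\mathfrak{z}$ commutes with $P_a$, the dreibein is electrically neutral. For $\mathfrak{C}_4$, our $\omega$ and $\hat A$ are the fields called $\omega+\hat A$ and $-\hat A$ in \cite{DK}, whose constants are related to ours by $\gamma=k\alpha_2$ and $\kappa_1=k(\alpha_0-\alpha_2)$.

Each factor of $\mathfrak{z}$ splits as $\h_i\oplus\mathfrak{p}_i$, as shown in Table~\ref{t1}. The listed generators are mutually orthogonal, with norm $\kappa_i$ in $\h_i$ and $-\kappa_i$ in $\mathfrak{p}_i$, and $[\mathfrak{p}_i,\mathfrak{p}_i]\subset\h_i$. For each factor we introduce a Higgs field $\Phi_i$ with values in the corresponding hyperbolic space. For a real factor it is a unit timelike vector in the adjoint representation.

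\begin{table}[h]
\centering
\caption{Symmetry breaking in the factors of $\mathfrak{z}$}\label{t1}
\begin{tabular}{c|c|c|c}
factor & unbroken $\h_i$ & broken $\mathfrak{p}_i$ & values of $\Phi_i$\\ \hline
$\mathfrak{sl}(2,\mathbb{R})$ & $\mathfrak{u}(1)$: $Y_0$ & $Y_1,\,Y_2$ & $\mathbb{H}^2$\\
$\mathfrak{sl}(2,\mathbb{C})$ & $\mathfrak{su}(2)$: $Y_0,\,\mathrm{i}Y_1,\,\mathrm{i}Y_2$ & $\mathrm{i}Y_0,\,Y_1,\,Y_2$ & $\mathbb{H}^3$
\end{tabular}
\end{table}

The action is a single CS form plus the Higgs kinetic terms,
\begin{equation}\label{action}
I=\frac1{4\pi}\int\Big\langle\mathcal{A},\,d\mathcal{A}+\frac13[\mathcal{A},\mathcal{A}]\Big\rangle
+\sum_i\frac{\mu_i}{2}\int D_B\Phi_i\cdot *D_B\Phi_i\,,\qquad \mu_i>0\,.
\end{equation}
The Hodge star is that of $e^a$. The dot is the positive invariant metric in which the listed generators of $\mathfrak{p}_i$ are orthonormal, so the vacuum is ghost-free. The action is invariant under diffeomorphisms, local Lorentz transformations and $\mathfrak{z}$ gauge transformations. As usual when matter couples to the dreibein, the Higgs term is not invariant under the gauge transformations generated by $P_a$.

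To say which component of $\hat A$ is the electromagnetic potential we need a unit timelike vector $u^a$, which replaces the index $0$ in \eqref{ansatz}. It can be the rest frame of the sample, or the frame in which the electric field vanishes \cite{GRS}. Such a choice cannot be avoided in a CS form: a charge $Q$ commuting with all $J_a$ has $\langle Q,[J_a,J_b]\rangle=0$ and gives no Wen-Zee term.

Choose a frame with $u^a=(1,0,0)$ and put $\hw=\omega^0$. Use the $\mathfrak{z}$ transformations to bring each $\Phi_i$ to the point fixed by $\h_i$. The residual symmetries are frame rotations and gauge transformations in $\h=\bigoplus_i\h_i$. In this unitary gauge
\begin{equation}\label{split}
B=b+W\,,\qquad b=\hw\sum_iY^i_0+x\,,\qquad W\in\bigoplus_i\mathfrak{p}_i\,,
\end{equation}
where $x$ is the $\h$ part of $\hat A$, and $D_B\Phi_i=W_i$. The Abelian components of $x$ are invariant under frame rotations, because $\hat A$ is a Lorentz vector.

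We split $\h=\mathbb{R}Q\oplus\h_{\rm dyn}$ into commuting parts, with the metric non-degenerate on $\h_{\rm dyn}$, and write $x=AQ+x_{\rm dyn}$. The fields $e,\omega,u,A$ are external, while $x_{\rm dyn}$ and $W$ are dynamical.

The term cubic in $W$ vanishes because $[W,W]\in\h$. Up to boundary terms, \eqref{action} becomes
\begin{align}
I&=I_0+\sum_i\int\Big(-\frac{\kappa_i}{4\pi}\,W_i\cdot DW_i+\frac{\mu_i}{2}\,W_i\cdot *W_i\Big)\,,\\
I_0&=\frac1{4\pi}\int\Big\langle b,\,db+\frac13[b,b]\Big\rangle
+\frac{\gamma}{4\pi}\int\Big(CS(\omega)+\frac1{\ell^2}\,e_aT^a\Big)\,.\label{I0}
\end{align}
Here $D=d+[b,\,\cdot\,]$, $T^a=D_\omega e^a$ and $CS(\omega)=\omega_ad\omega^a+\frac13\epsilon_{abc}\omega^a\omega^b\omega^c$. With $F$ the curvature of $b$, the field equations are
\begin{align}
\delta W_i:&\qquad DW_i=M_i*W_i\,,\qquad M_i=2\pi\mu_i/\kappa_i\,,\label{eW}\\
\delta x_{\rm dyn}:&\qquad \big\langle F+\tfrac12[W,W],\,X\big\rangle=0\quad\text{for all }X\in\h_{\rm dyn}\,.\label{ex}
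\end{align}
Thus $W=0$ is a consistent truncation for all external fields and all $\mu_i$, and it leaves the action $I_0$. The gauge group is non-compact and $W$ is a charged vector, so we must still exclude negative energies and a magnetic instability.

\medskip\noindent
\textbf{Result 2.} \emph{Let spacetime be foliated by closed spacelike surfaces $\Sigma$.}

\emph{(a) For arbitrary smooth external fields, a smooth solution with $W=0$ on one surface has $W=0$ everywhere.}

\emph{(b) Suppose the metric is $dt^2-ds^2_\Sigma$, with any fixed metric on $\Sigma$, and that $dA$ and $d\hw$ have no time components. Then the non-linear equations conserve the positive energy}
\begin{equation}\label{energy}
E=\sum_i\frac{\mu_i}{2}\int_\Sigma\big(|W_{i,0}|^2+|\mathbf{W}_i|^2\big)\,,
\end{equation}
\emph{where $W_{i,0}$ and $\mathbf{W}_i$ are the normal and tangential parts of the one-form $W_i$. All frequencies of small oscillations of $W_i$ about $W=0$ are real, with modulus at least $|M_i|$.}
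\medskip

Let $\xi$ be the unit normal to the surfaces and $\iota$ the contraction with $\xi$. The two-form
\[
\mathcal{E}=\sum_i\mu_i\Big(\iota W_i\cdot *W_i-\frac12\,\iota(W_i\cdot *W_i)\Big)
\]
restricts on $\Sigma$ to the integrand of \eqref{energy}. Cartan's formula gives
\[
d\mathcal{E}=\sum_i\mu_i\Big(\iota W_i\cdot D{*W_i}-\iota DW_i\cdot *W_i-\frac12\,W_i\cdot(\mathcal{L}_\xi*)W_i\Big)\,.
\]
By \eqref{eW}, the second term is proportional to the contraction of the four-form $DW_i\cdot DW_i$, so it vanishes. The first term sums to $-\frac1{2\pi}\langle\iota W,[F,W]\rangle$. Invariance of the metric and the vanishing of the four-form $\langle F,[W,W]\rangle$ give
\[
\langle\iota W,[F,W]\rangle=-\tfrac12\langle F,\iota[W,W]\rangle=\tfrac12\langle\iota F,[W,W]\rangle\,.
\]
Therefore
\begin{equation}\label{dE}
d\mathcal{E}=-\frac1{4\pi}\langle\iota F,[W,W]\rangle-\sum_i\frac{\mu_i}{2}\,W_i\cdot(\mathcal{L}_\xi*)W_i\,.
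\end{equation}
The right-hand side is quadratic in $W$, with no derivatives of $W$ and with smooth coefficients. On any finite time interval we thus have $|\dot E|\le\mathrm{const}\cdot E$, and Gronwall's inequality proves (a).

In case (b), $\mathcal{L}_\xi*=0$ and $\iota F$ takes values in $\h_{\rm dyn}$. Equation \eqref{ex} then turns \eqref{dE} into $\frac1{2\pi}\langle\iota F,F\rangle=\frac1{4\pi}\iota\langle F,F\rangle=0$. Hence $E$ is conserved.

For the spectrum, note that at $W=0$ equation \eqref{ex} and non-degeneracy on $\h_{\rm dyn}$ give $\iota F=0$. The background $b$ is therefore static in the temporal gauge. Drop the index $i$, let $\star$ be the Hodge star of $\Sigma$, and let $C=\star D$ be the covariant curl on one-forms, with adjoint $C^\dagger=-\star D$. Equation \eqref{eW} reads $MW_0=C\mathbf{W}$ and $\dot{\mathbf{W}}=DW_0+M\star\mathbf{W}$. Eliminating $W_0$, we obtain
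\begin{equation}
\dot{\mathbf{W}}=M\star\mathcal{H}\,\mathbf{W}\,,\qquad \mathcal{H}=1+C^\dagger C/M^2\ge1\,.
\end{equation}
The evolution of $\mathcal{H}^{1/2}\mathbf{W}$ is generated by $M\mathcal{H}^{1/2}\star\mathcal{H}^{1/2}$. On one-forms $\star^\dagger=\star^{-1}=-\star$. The inverse of the generator is thus $-M^{-1}\mathcal{H}^{-1/2}\star\mathcal{H}^{-1/2}$, which is anti-Hermitian with norm at most $1/|M|$. This proves (b).

\section{From the Higgs vacuum to quantum Hall states}

We begin with $\mathfrak{C}_4$, for which $\h_{\rm dyn}=0$. Given non-zero $\nu$ and $\bar s$, set $Q=Y_0/\bar s$ and $\kappa_1=\nu\bar s^2$. In the adapted frame, $\epsilon^a{}_{bc}u^bD_\omega u^c=(0,\omega^1,\omega^2)$. The solution $W=0$ therefore has the covariant form
\begin{equation}\label{newansatz}
\hat A^a=\frac1{\bar s}\,A\,u^a-\epsilon^a{}_{bc}\,u^bD_\omega u^c\,.
\end{equation}
The factor $1/\bar s$ is a choice of normalization, which makes $1/\bar s$ the electric charge of $W$. The second term is produced by the field equations. It is missing from \eqref{ansatz} and from the embedding of \cite{BPH}. Since $b=(\hw+A/\bar s)Y_0$, the action \eqref{I0} is
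\begin{equation}\label{C4}
I_0=\frac{\nu}{4\pi}\int(A+\bar s\,\hw)\,d(A+\bar s\,\hw)
+\frac{\gamma}{4\pi}\int\Big(CS(\omega)+\frac1{\ell^2}\,e_aT^a\Big)\,.
\end{equation}

The curvature components $R^0=d\omega^0+\omega^1\omega^2$, $R^1=d\omega^1+\omega^0\omega^2$ and $R^2=d\omega^2-\omega^0\omega^1$ give
\begin{align}
d\hw&=u_aR^a-\frac12\,\epsilon_{abc}\,u^aD_\omega u^bD_\omega u^c\,,\label{euler}\\
\hw\,d\hw&=CS(\omega)-\epsilon_{abc}\,u^aD_\omega u^bR^c\,.\label{cs}
\end{align}
The two-form \eqref{euler} is dual to the Euler current of \cite{GRS}, in the form valid with torsion \cite{GGR}. The algebraic and Euler current constructions of the relativistic Wen-Zee term thus coincide in the Higgs vacuum.

The current $\frac{\nu}{2\pi}d(A+\bar s\hw)$ is now conserved on every background. On a closed surface with Euler characteristic $\chi$ and $N_\phi$ flux quanta, the charge is $\nu(N_\phi+\bar s\chi)$. By \cite{GRS}, the Euler current coupling gives the Hall viscosity $\eta_H=\nu\bar s\mathcal{B}/4\pi$ in a magnetic field $\mathcal{B}$ on a torsion-free background. No identification of $\ell$ with the magnetic length is needed.

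\medskip
We now include the dynamical gauge fields. Let $H_{\rm dyn}$ be any compact connected group with Lie algebra $\mathfrak{u}(1)^N\oplus\mathfrak{su}(2)^r$. Let $a^I$ be the $U(1)$ connections associated with a basis of its characters $H_{\rm dyn}\to U(1)$, and let $c_j$ be the $\mathfrak{su}(2)$ connections. Consider
\begin{equation}\label{QH}
I_{\rm QH}=\frac1{4\pi}\int\Big(-K_{IJ}\,a^Ida^J+2(t_IA+s_I\hw)\,da^I+\sum_jk_j\,\mathrm{cs}(c_j)\Big)\,,
\end{equation}
where $\mathrm{cs}$ is the level-one CS form. We assume that $K,t,s$ are rational, $K$ is symmetric and invertible, and $k_j\neq0$. Define
\[
\nu=t^TK^{-1}t\,,\qquad \nu\bar s=t^TK^{-1}s\,,\qquad \varsigma=s^TK^{-1}s-\nu\bar s^2\,.
\]
For $r=0$ this is the general Abelian state \cite{WZ}. The Moore-Read and Read-Rezayi states have CS descriptions with $H_{\rm dyn}=U(2)\times U(1)$ \cite[Appendix C.6]{SW}.

By a \emph{trivial pair} we mean two dynamical $U(1)$ fields with the action $\frac1{2\pi}\int y\,dy'$. It has no anyons and no chiral central charge, and adding it does not change the phase \cite{Cano}.

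\medskip\noindent
\textbf{Result 3.} \emph{For every theory \eqref{QH} with $\nu\ne0$ there are an algebra $\mathfrak{C}_{n,r}$, constants $\kappa_i$ and a gauge group $G$ with Lie algebra $\mathfrak{z}$ with the following properties. The unbroken subgroup of $G$ is $H=U(1)\times H_{\rm dyn}\times U(1)^{2L}$ for some $L$, the topological sectors are exactly those of $H$, and}
\begin{align}
I_0={}&I_{\rm QH}+(L\text{ trivial pairs})\nonumber\\
&+\frac1{4\pi}\int\Big((\gamma-\varsigma)\,CS(\omega)+\frac{\gamma}{\ell^2}\,e_aT^a+\varsigma\,\epsilon_{abc}\,u^aD_\omega u^bR^c\Big)\,.\label{final}
\end{align}

The second line depends only on the external geometry, and the coefficient of $CS(\omega)$ is arbitrary. Its last term is strictly invariant and vanishes when $D_\omega u=0$.

The difficulty is arithmetic. By \eqref{split}, Lorentz covariance forces the Abelian components of $b$ to be $b_i=\hw+\lambda_i$, where $\lambda_i$ are the components of $x$. The coefficient of $\hw$ is always one. Flux quantization requires each $\lambda_i$ to be an \emph{integer} combination of the $U(1)$ fields, and the action must be diagonal in the $b_i$.

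Let $\Lambda$ be the lattice of integer combinations of $A$ and $a^I$. The form $q=-K_{IJ}a^Ida^J+2t_IA\,da^I$ is non-degenerate because $\nu\ne0$. The inverse of its matrix defines a rational product $(\,,)$ on $\Lambda$. Regard the spin vector as $s=s_Ia^I\in\Lambda\otimes\mathbb{Q}$. Block inversion gives $(s,s)=-\varsigma$. A trivial pair adds $2y\,dy'$ to $q$, and enlarges $\Lambda$ by two null vectors with $(y,y')=1$.

Suppose that $\lambda_i$ is an orthogonal basis of $\Lambda\otimes\mathbb{Q}$, and that a vector $\sigma$ obeys $(\sigma,\lambda_i)=1$ for all $i$. With $\kappa_i=1/(\lambda_i,\lambda_i)$ we have $q=\sum\kappa_i\lambda_id\lambda_i$, $\sigma=\sum\kappa_i\lambda_i$ and $(\sigma,\sigma)=\sum\kappa_i$. Hence, up to exact forms,
\begin{equation}\label{diag}
\sum_i\kappa_i\,b_i\,db_i=q+2\,\hw\,d\sigma+(\sigma,\sigma)\,\hw\,d\hw\,.
\end{equation}
We construct integral $\lambda_i$ and a suitable $\sigma$ in three steps.

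First, choose an orthogonal basis $v_j$ of $\Lambda\otimes\mathbb{Q}$, and rescale it so that $v_j\in\Lambda$ and $(s,v_j)\in\mathbb{Z}$. Set
\[
\Delta=\sum_j\frac1{(v_j,v_j)}-(s,s)\,,
\]
and choose a positive integer $h$ with $8h\Delta\in\mathbb{Z}$.

Second, add a trivial pair and append the vectors $y+3hy'$ and $2(y-3hy')$ to the list $v_j$. They are orthogonal to each other and to $s$, and their norms are $6h$ and $-24h$. This raises $\Delta$ by $1/8h$. Repeat until $\Delta=2\phi$ with $\phi$ an integer. Further batches of $16h$ pairs preserve this condition, so we can also arrange $n\ge r$.

Third, add one last pair, again called $y,y'$, and define
\begin{equation}
\sigma=s+y'+\phi\,y\,,\qquad \lambda_j=v_j+\big(1-(s,v_j)\big)\,y\,.
\end{equation}
Then $(\sigma,y)=1$ and $(\sigma,\sigma)=\sum_j1/(v_j,v_j)$. Since $y$ is null, the integral vectors $\lambda_j$ are mutually orthogonal and have the norms of the $v_j$. They satisfy $(\sigma,\lambda_j)=1$. Their orthogonal complement is spanned by $y$ and
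\[
w=\sigma-\sum_j\frac{\lambda_j}{(\lambda_j,\lambda_j)}\,,\qquad (w,w)=(w,\sigma)=0\,,\qquad (w,y)=1\,.
\]
Choose a positive integer $h'$ for which $h'w$ is integral, and put $\lambda_\pm=y\pm h'w$. These two vectors are orthogonal, have norms $\pm2h'$, and satisfy $(\sigma,\lambda_\pm)=1$. They complete the basis, which has $n=N+1+2L$ elements if $L$ pairs were added in all.

With this $\sigma$, the last pair enters \eqref{diag} through
\[
2y\,dy'+2\,\hw\,d(y'+\phi y)+2\phi\,\hw\,d\hw=2(y+\hw)\,d(y'+\phi\,\hw)\,.
\]
This is again a trivial pair, because $\hw$ is a $U(1)$ connection and $\phi$ is an integer. The rest of \eqref{diag} consists of the other pairs, the Abelian part of \eqref{QH}, and $-\varsigma\,\hw\,d\hw$. For the complex factors we take $\kappa_j=k_j/2$ and identify $c_j$ with the $\mathfrak{su}(2)$ components of $b$. Equation \eqref{cs} now gives \eqref{final}.

It remains to construct $G$. Write $H=(\mathbb{R}^n\times SU(2)^r)/\Gamma$, with $\Gamma$ discrete and central, and use the $\lambda_i$ as coordinates on $\mathbb{R}^n$. Each $\lambda_i$ defines a character of $H$, so $\Gamma\subset(2\pi\mathbb{Z})^n\times\mathbb{Z}_2^r$. The centre of the universal cover $\widetilde{SL}(2,\mathbb{R})$ is $\exp(2\pi\mathbb{Z}\,Y_0)$. Thus $\Gamma$ is central in $\widetilde{SL}(2,\mathbb{R})^n\times SL(2,\mathbb{C})^r$, and we can set
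\begin{equation}
G=\big(\widetilde{SL}(2,\mathbb{R})^n\times SL(2,\mathbb{C})^r\big)/\Gamma\,.
\end{equation}
The stabilizer of the Higgs vacuum is $H$, and $G/H=(\mathbb{H}^2)^n\times(\mathbb{H}^3)^r$ is contractible. Every bundle therefore carries a Higgs field, unique up to homotopy, and the reduction to $H$ neither adds nor removes flux sectors.

Frame rotations act on $H$ by conjugation with elements of $SU(2)^r$. With a spin structure, the residual group is therefore isomorphic to $Spin(2)\times H$, and the $c_j$ are connections of its second factor. The levels of $G$ are properly quantized whenever those of \eqref{QH} are, since $I-I_0$ is the integral of a globally defined form. This completes the proof of Result 3.

\medskip
As an example, take the Laughlin state with $K=m$ odd, $t=1$ and $s=m/2$. One trivial pair is enough. Set
\begin{gather*}
b_1=\hw+2A+(1-m)y\,,\qquad b_2=b_1-2ma\,,\\
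b_\pm=\hw+y\pm\Big(y'+\frac{m-1}{2}\,a\Big)\,,
\end{gather*}
with $\kappa_1=-\kappa_2=1/4m$ and $\kappa_\pm=\pm1/2$. Direct expansion gives, up to exact forms,
\begin{equation}
\sum_i\kappa_i\,b_i\,db_i=-m\,a\,da+2\Big(A+\frac m2\,\hw\Big)da+2(y+\hw)\,dy'\,.
\end{equation}

If only the local Lagrangian is required and $s\ne0$, the diagonalization needs no trivial pairs. Take $\sigma=s$ and an orthogonal basis with $(s,v_1)\ne0$. Whenever $(s,v_j)=0$, replace $v_1$ and $v_j$ by
\[
v_1+\varepsilon v_j\,,\qquad v_j-\varepsilon\,\frac{(v_j,v_j)}{(v_1,v_1)}\,v_1\,,
\]
with a small rational $\varepsilon\ne0$. The basis stays orthogonal, and both new vectors pair non-trivially with $s$. At the end, $\lambda_j=v_j/(s,v_j)$ satisfies the hypothesis of \eqref{diag} with $n=N+1$. By \eqref{bound}, the Higgs fields cannot act through a smaller algebra and leave the same $\h$. Table~\ref{t2} lists the main cases.

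\begin{table}[h]
\centering
\caption{Minimal algebras for the local Lagrangian, with $\mathfrak{so}(2,2)$ as spectator}\label{t2}
\begin{tabular}{l|c|c|c}
description & $H_{\rm dyn}$ & algebra & number of triplets\\ \hline
response \eqref{C4} & -- & $\mathfrak{C}_{1,0}=\mathfrak{C}_4$ & $3$\\
Laughlin & $U(1)$ & $\mathfrak{C}_{2,0}$ & $4$\\
$N$-component Abelian & $U(1)^N$ & $\mathfrak{C}_{N+1,0}$ & $N+3$\\
Moore-Read, Read-Rezayi & $U(2)\times U(1)$ & $\mathfrak{C}_{3,1}$ & $7$
\end{tabular}
\end{table}

The construction also identifies the massive fields. For a real factor, $W_i$ is minimally coupled to $\hw+\lambda_i$, with $\lambda_i$ in the charge lattice of the theory of Result 3. It is a gapped quasiparticle of the Hall fluid with charge vector $\lambda_i$. For a complex factor, $W_j$ is a gapped triplet of the unbroken $SU(2)$.

\section{Conclusions}

A Higgs field with values in hyperbolic space supplies the dynamical mechanism asked for in \cite{DK}. For $\mathfrak{C}_4$ it replaces the ansatz \eqref{ansatz} by \eqref{newansatz}, restores charge conservation, and gives the Euler current form of the Wen-Zee term for any non-zero $\bar s$. The algebras $\mathfrak{C}_{n,r}$ extend this from the response to the full gauge theories of Abelian and Read-Rezayi states, each from one relativistic CS form with its Higgs fields. By Result 1, no other simple gauge factor than $\mathfrak{su}(2)$ can emerge from ghost-free breaking of a resonant algebra, apart from spectators.

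The model is an effective theory. It accommodates a given state without predicting which state a material realizes, and $u^a$ is external. We have not computed loops of the massive fields, which may shift the CS levels, and we have not minimized the number of trivial pairs needed for flux quantization.

\end{document}
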